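\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[McKay quivers in higher dimension]{McKay quivers of semisimple Hopf actions\\ in higher dimension}
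\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act inner faithfully on an Artin-Schelter regular algebra $A$ of any dimension, and suppose that the characters of the homogeneous components of $A$ commute. We prove that the spectral measure of the action is a bounded rational combination of uniform measures on finite abelian groups. We deduce a version of Jordan's theorem: the simple $H$-modules have bounded dimension. We also show that the McKay quiver has polynomial growth, and that the Hilbert series of $A^H$ is a bounded combination of Hilbert series of abelian quotient singularities. All bounds depend only on the Artin-Schelter index of $A$. The algebra $A$ is not assumed to be noetherian, to be a domain, or to satisfy a polynomial identity.
\end{abstract}

\subjclass[2020]{16T05, 16E65, 16W22, 43A25}

\keywords{Artin-Schelter regular algebra, Hopf algebra action, idempotent theorem, Jordan's theorem, McKay quiver, spectral measure}

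\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{sec0}

The base field $\kk$ is algebraically closed and has characteristic zero. Modules are left modules unless a side is specified.

In dimension two, the McKay correspondence rests on a short list. Chan, Kirkman, Walton and Zhang \cite{CKWZ1} classified the inner faithful semisimple Hopf actions with trivial homological determinant on Artin-Schelter (AS) regular algebras of dimension two that are generated in degree one. They found that the McKay quivers are Euclidean diagrams. So, however large the Hopf algebra may be:
\begin{itemize}
\item its simple modules have dimension at most $6$;
\item its McKay quiver has linear growth;
\item apart from finitely many exceptions, its McKay quiver is a cycle or a path with decorated ends.
\end{itemize}
In \cite{CKWZ2} they used this list to prove Auslander's theorem in dimension two, and conjectured that the theorem holds in all dimensions. After partial results, including \cite{BHZ,Zhu}, the conjecture was proved by Sciandra \cite{Sc}. Thus the correspondence between simple $H$-modules and summands of $A$ over $A^H$ is available in every dimension. It does not say which quivers, or which simple modules, take part.

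One cannot hope for a list in every dimension, even for groups. Its classical substitute is Jordan's theorem, which says that a finite subgroup of $GL_d(\CC)$ has an abelian normal subgroup of index bounded in terms of $d$; see \cite{Br}. By a theorem of Isaacs and Passman \cite{IP}, it is equivalent to say that the irreducible representations of such a group have bounded dimension. In this form the statement makes sense for Hopf algebras.

We work in the following setting.

\begin{hypothesis}\label{hyp}
Let $H$ be a semisimple Hopf algebra, and let $A$ be an AS regular algebra of dimension $d\geq1$ and AS index $\ell$ [Definition~\ref{def:AS}]. Suppose that $A$ is a graded $H$-module algebra and that the action is inner faithful [Definition~\ref{def:action}].
\end{hypothesis}

There is no condition on the homological determinant or on the degrees of the generators. When $A$ is Koszul, $\ell=d$. We propose the following analogue of Jordan's theorem.

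\begin{conjecture}\label{conj}
Under Hypothesis~\ref{hyp}, the dimensions of the simple $H$-modules are bounded by a function of $\ell$.
\end{conjecture}

We say that the action has \emph{commuting characters} if $A_i\otimes A_j\cong A_j\otimes A_i$ as $H$-modules for all $i,j$. The isomorphisms need not be natural or compatible with one another. The condition holds for every action of $H$ if the Grothendieck ring of $H$ is commutative. It also holds for all the actions in \cite{CKWZ2}, and for several other standard constructions [Proposition~\ref{prop:examples}]. Our main result settles Conjecture~\ref{conj} for such actions.

\begin{theorem}[Theorems~\ref{thm:jordan} and~\ref{thm:growth}]\label{thmA}
For each $\ell$ there is a constant $J=J(\ell)$ with the following property. If $(A,H)$ satisfies Hypothesis~\ref{hyp} and has commuting characters, then:
\begin{enumerate}
\item every simple $H$-module has dimension at most $J$;
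\item at most $J^2(\ell!)^2(\ell m+1)^{\ell}$ vertices of the McKay quiver can be reached from a given vertex by a path of length at most $m$.
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{conj} without the assumption of commuting characters. Semisimplicity cannot be omitted: the small quantum groups $u_q(\mathfrak{sl}_2)$ act on quantum planes and have simple modules of arbitrarily large dimension.

The usual proofs of Jordan's theorem study commutators or centralizers of group elements, which a Hopf algebra does not have. However, it still makes sense to speak of the distribution of their eigenvalues. To an action with commuting characters we attach a finitely supported probability measure $\nu$ on $(\CC^\times)^\ell$, its \emph{spectral measure} [Definition~\ref{def:measure}]. For a finite group acting on a polynomial ring, $\nu$ is the distribution of the eigenvalues of a random element, listed in random order. Theorem~\ref{thmA} is derived from the following description of $\nu$. Write $u_S$ for the uniform probability measure on a finite group $S$.

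\begin{theorem}[Theorem~\ref{thm:measure}]\label{thmB}
For each $\ell$ there is a constant $B=B(\ell)$ with the following property. If $(A,H)$ satisfies Hypothesis~\ref{hyp} and has commuting characters, then there are positive integers $D,L\leq B$, signs $\varepsilon_j=\pm1$, and finite subgroups $S_j\subset(\CC^\times)^\ell$ such that
\[
\nu=\frac1D\sum_{j=1}^L\varepsilon_j\,u_{S_j}.
\]
\end{theorem}

For the Euclidean diagrams, formulas of this kind were computed case by case by Banica and Bisch \cite{BB}; see Example~\ref{ex:ADE}. Evans and Pugh \cite{EP} computed spectral measures for the finite subgroups of $SU(3)$. Theorem~\ref{thmB} gives such a formula in every dimension, with no classification. It has the following consequence for fixed subrings.

\begin{theorem}[Theorem~\ref{thm:molien}]\label{thmC}
In the notation of Theorem~\ref{thmB}, let $S_j$ act diagonally on $\CC[x_1,\dots,x_\ell]$. Then the Hilbert series of $A^H$ is
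\[
h_{A^H}(t)=\frac1D\sum_{j=1}^L\varepsilon_j\,h_{\CC[x_1,\dots,x_\ell]^{S_j}}(t).
\]
\end{theorem}

The proofs use two arithmetic properties of $\nu$. First, the Fourier coefficients of $\ell!\,\nu$ are integers. This brings in Cohen's idempotent theorem \cite{Co}, in the quantitative form due to Green and Sanders \cite{GS}. Second, $\nu$ is invariant under Galois conjugation, because it comes from the regular representation of $H^*$. The same representation underlies the class equation of Kac and Zhu \cite{ZhuY}. Our constants are computable, but very large.

We mention some other related work. When $A$ is commutative, $H$ is a group algebra by Etingof and Walton \cite{EW}, so Theorem~\ref{thmA}(1) reduces to Jordan's theorem. The degree bounds studied in \cite{EW,CE} concern the dual $H^*$, and they depend on the PI degree of the algebra acted upon. The connection between finite Gelfand-Kirillov dimension and roots of unity is well known; see \cite{SZ}, and \cite{RR} for quivers. Eigenvalues of McKay matrices of Hopf algebras are studied in \cite{BBKNZ}.

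Section~\ref{sec1} collects definitions and background. In Section~\ref{sec2} we construct the spectral measure and establish its arithmetic properties. Section~\ref{sec3} contains the two results on finite abelian groups that drive the argument. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec4}, and Theorem~\ref{thmC} is proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec1}

\subsection{Artin-Schelter regular algebras}

A graded algebra $A=\bigoplus_{m\geq0}A_m$ is \emph{connected} if $A_0=\kk$. All our graded algebras have finite dimensional components. The \emph{Hilbert series} of $A$ is $h_A(t)=\sum_m(\dim A_m)t^m$. Put $A_+=\bigoplus_{m>0}A_m$.

\begin{definition}\label{def:AS}
A connected graded algebra $A$ is \emph{AS regular} of dimension $d$ and \emph{AS index} $\ell$ if it has global dimension $d$, has finite Gelfand-Kirillov dimension, and satisfies, on both sides,
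\[
\Ext^d_A(\kk,A)\cong\kk(\ell),\qquad \Ext_A^i(\kk,A)=0\quad(i\neq d).
\]
\end{definition}

We use two standard facts about such an algebra. The minimal free resolution of $\kk$ has finitely generated terms, the last of which is $A(-\ell)$ \cite[Proposition~3.1]{SZ}. In particular $A$ is finitely generated, so $\dim A_m$ is bounded by a polynomial in $m$. Also, the Yoneda algebra $\Ext^*_A(\kk,\kk)$ is Frobenius \cite[Corollary~D]{LPWZ}.

\subsection{Hopf algebra actions}

From now on $H$ is a semisimple Hopf algebra, and
\[
n:=\dim H .
\]

\begin{definition}\label{def:action}
A graded algebra $A$ is a \emph{graded $H$-module algebra} if each $A_m$ is an $H$-module and the unit and multiplication of $A$ are $H$-linear. The action is \emph{inner faithful} if no nonzero Hopf ideal of $H$ annihilates $A$.
\end{definition}

Let $\Irr H$ be the set of isomorphism classes of simple $H$-modules. It is a $\ZZ$-basis of the Grothendieck ring $G_0(H)$. Taking duals gives an anti-automorphism $x\mapsto x^*$ of $G_0(H)$. Let
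\[
\tau\colon G_0(H)\to\ZZ,\qquad \tau([M])=\dim M^H,
\]
be the coefficient of the trivial module. By Schur's lemma,
\begin{equation}\label{eq:norm}\tag{E1.2.1}
\tau(xx^*)=\sum_{X\in\Irr H}a_X^2\qquad\text{for }x=\sum_{X\in\Irr H}a_X[X].
\end{equation}
Recall also that $M\otimes H$ and $H\otimes M$ are free $H$-modules of rank $\dim M$.

\begin{lemma}\label{lem:hopf}
Let $\Lambda\in H$ be the integral with $\epsilon(\Lambda)=1$.
\begin{enumerate}
\item \cite{LR1,LR2} The antipode of $H$ is an involution. For $f\in H^*$, left multiplication by $f$ on $H^*$ has trace $n\,f(\Lambda)$.
\item \cite{Ri,PQ} For a finite dimensional $H$-module $V$, the intersection of the annihilators of the modules $V^{\otimes m}$, $m\geq0$, is a Hopf ideal. \qed
\end{enumerate}
\end{lemma}

\subsection{Graded characters}

Assume Hypothesis~\ref{hyp}, and put
\[
P(t)=\sum_{j\geq0}P_jt^j:=\Big(\sum_{m\geq0}[A_m]\,t^m\Big)^{-1}\ \in\ G_0(H)[[t]].
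\]
Let $R$ be the subring of $G_0(H)$ generated by the classes $[A_m]$. It is also generated by the $P_j$. The action has commuting characters exactly when $R$ is commutative.

\begin{lemma}\label{lem:P}
There is a one-dimensional $H$-module, with class $\delta$, such that the following hold.
\begin{enumerate}
\item $P(t)$ is a polynomial of degree $\ell$, with $P_0=1$ and $P_\ell=(-1)^d\delta$.
\item $P_j^*\delta=\delta P_j^*=(-1)^dP_{\ell-j}$ for $0\leq j\leq\ell$.
\item $R^*=R$.
\item $A$ is generated in degrees at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_{i,j}$ be the degree $j$ part of $\Tor_i^A(\kk,\kk)$. These spaces are the homology of the reduced bar complex, whose $i$-th term is $A_+^{\otimes i}$. The differential is $H$-linear, so each $T_{i,j}$ is an $H$-module. In each internal degree the complex is finite dimensional. Its Euler characteristic gives
\[
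\sum_{i,j}(-1)^i[T_{i,j}]t^j=\sum_{i\geq0}(-1)^i\Big(\sum_{m>0}[A_m]t^m\Big)^i=P(t).
\]
The space $\Tor^A_d(\kk,\kk)=T_{d,\ell}$ is one-dimensional; let $\delta$ be its class.

Deconcatenation of tensors is $H$-linear, and it induces the coproduct on $\Tor$ that is dual to the Yoneda product. The Yoneda algebra is Frobenius with socle $\Ext_A^d(\kk,\kk)$. Hence each component
\[
T_{d,\ell}\longrightarrow T_{i,j}\otimes T_{d-i,\ell-j}
\]
of the coproduct sends a generator to a nondegenerate tensor. Left and right duals agree by Lemma~\ref{lem:hopf}(1), so
\[
[T_{i,j}]^*\delta=[T_{d-i,\ell-j}]=\delta\,[T_{i,j}]^*
\]
for all $i,j$. In particular $T_{i,j}=0$ for $j>\ell$, and $T_{i,\ell}=0$ for $i\neq d$. This proves (1), (2) and (4). The one-dimensional $H$-modules form a finite group, so $\delta$ has finite order and $\delta^{-1}\in R$. Now (3) follows from (2).
\end{proof}

The next result is not needed for the proofs. It shows where the main hypothesis holds.

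\begin{proposition}\label{prop:examples}
An action satisfying Hypothesis~\ref{hyp} has commuting characters in each of the following cases.
\begin{enumerate}
\item $G_0(H)$ is commutative.
\item $d=2$ and $A$ is generated in degree one.
\item $A$ is the quotient of the tensor algebra on $A_1$ by the ideal generated by the image of $f(\sigma)$. Here $f\in\kk[x]$, and $\sigma$ is an $H$-linear automorphism of $A_1\otimes A_1$ satisfying the braid relation.
\item $A$ has $H$-stable graded subalgebras $A'$ and $A''$, each with commuting characters, such that multiplication maps $A'\otimes A''$ and $A''\otimes A'$ bijectively onto $A$, and $A'_iA''_j=A''_jA'_i$ for all $i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is immediate.

(2) Here $P(t)=1-yt+\delta t^2$ with $y=[A_1]$. By Lemma~\ref{lem:P}(2), $y=y^*\delta=\delta y^*$. Hence $\delta y=\delta y^*\delta=y\delta$.

(3) Consider the braid that moves a block of $i$ strands past a block of $j$ strands. It conjugates the generators acting within each block to the corresponding generators in the new position. It therefore induces an $H$-linear isomorphism $A_i\otimes A_j\to A_j\otimes A_i$.

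(4) We have $A'_i\otimes A''_j\cong A'_iA''_j=A''_jA'_i\cong A''_j\otimes A'_i$. So all the classes $[A'_i]$ and $[A''_j]$ commute, and the ring they generate contains $R$.
\end{proof}

The condition depends only on the classes $[A_m]$ in the ring $G_0(H)$. It is therefore unchanged by cocycle twists of the pair $(A,H)$, and by any deformation of the multiplication of $A$ that keeps the graded $H$-module fixed.

\section{McKay quivers and spectral measures}\label{sec2}

Assume Hypothesis~\ref{hyp}. Choose a graded $H$-stable complement $Y$ to $A_+^2$ in $A_+$. It generates $A$, and it equals $A_1$ if $A$ is generated in degree one. Put $V=\kk\oplus Y$. By Lemma~\ref{lem:P}(4),
\[
V\subseteq A_0\oplus\dots\oplus A_\ell .
\]

\begin{definition}\label{def:quiver}
The \emph{McKay quiver} of $(A,H)$ has vertex set $\Irr H$. The number of arrows from $X$ to $Z$ is the multiplicity of $Z$ in $Y\otimes X$.
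\end{definition}

Up to reversing the arrows, this is the left McKay quiver of \cite[Definition~2.3]{CKWZ2}. For $x\in G_0(H)$, let $N_x$ be the matrix of left multiplication by $x$ on $G_0(H)$ in the basis $\Irr H$.

\begin{lemma}\label{lem:PF}
Retain the notation above.
\begin{enumerate}
\item If $M$ is a finite dimensional $H$-module, every eigenvalue of $N_{[M]}$ has modulus at most $\dim M$.
\item Every vertex of the McKay quiver can be reached by a path from $\kk$.
\item Every eigenvalue of $N_{[V]}$ other than $\dim V$ has modulus less than $\dim V$, and
\[
\lim_{m\to\infty}\frac{\tau([V]^m)}{(\dim V)^m}=\frac1n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $N_{[M]}$ is nonnegative. It has the positive left eigenvector $(\dim X)_{X\in\Irr H}$, with eigenvalue $\dim M$.

(2) The module $A$ is a sum of quotients of the modules $V^{\otimes m}$. So the Hopf ideal of Lemma~\ref{lem:hopf}(2) annihilates $A$, and it is zero by inner faithfulness. Thus every simple module occurs in some $V^{\otimes m}$, and hence in some tensor power of $Y$.

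(3) Since $\kk\subseteq V$, the module $V^{\otimes m}$ contains all simple modules once $m$ is large. For $X,Z\in\Irr H$, the free module $H\otimes X$ contains $Z$, so $W\otimes X$ contains $Z$ for some simple $W$. Hence $N_{[V]}^m$ has positive entries for large $m$.

The Perron-Frobenius theorem now gives the first assertion. It also shows that $[V]^m/(\dim V)^m$ converges to a multiple of the positive eigenvector $[H]$. Comparing dimensions, the limit is $[H]/n$. Finally, $\tau([H])=1$.
\end{proof}

For the rest of this section, assume that the action has commuting characters. The ring $R$ is then commutative and free of finite rank over $\ZZ$. So every ring homomorphism $R\to\CC$ takes values in the algebraic integers, and $\operatorname{Gal}(\overline\QQ/\QQ)$ acts on the set of these homomorphisms. Distinct homomorphisms are linearly independent, so there are at most $|\Irr H|$ of them.

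\begin{lemma}\label{lem:roots}
Let $\psi\colon R\to\CC$ be a ring homomorphism. Then
\[
\sum_{j=0}^\ell\psi(P_j)\,t^j=\prod_{j=1}^\ell(1-z_jt)
\]
for some roots of unity $z_1,\dots,z_\ell$. The multiset $\{z_1,\dots,z_\ell\}$ determines $\psi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}(1), there is such a factorization with the $z_j$ nonzero algebraic integers.

For $x\in R$, the characteristic polynomial of $N_x$ annihilates $x$, so $\psi(x)$ is an eigenvalue of $N_x$. By Lemma~\ref{lem:PF}(1), $|\psi([A_m])|\leq\dim A_m$. Therefore the series
\[
\sum_m\psi([A_m])\,t^m=\prod_j(1-z_jt)^{-1}
\]
converges for $|t|<1$, which forces $|z_j|\leq1$. The same argument applies to every Galois conjugate of $\psi$. Hence all conjugates of $z_j$ have modulus at most one, and $z_j$ is a root of unity by Kronecker's theorem. The last assertion holds because the $P_j$ generate $R$.
\end{proof}

Apply Lemma~\ref{lem:roots} to $\psi=\dim$. It gives $\dim A_m\leq\binom{m+\ell-1}{m}$, and so
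\begin{equation}\label{eq:V}\tag{E2.3.1}
\dim V\leq\binom{2\ell}{\ell}\leq4^\ell .
\end{equation}

\begin{lemma}\label{lem:trace}
There is a list $\psi_1,\dots,\psi_n$ of ring homomorphisms $R\to\CC$, with repetitions allowed and unique up to order, such that
\begin{equation}\label{eq:trace}\tag{E2.4.1}
\tau(x)=\frac1n\sum_{i=1}^n\psi_i(x)\qquad\text{for all }x\in R.
\end{equation}
It has the following properties.
\begin{enumerate}
\item Galois conjugate homomorphisms occur equally often in the list.
\item Some homomorphism occurs exactly once in the list.
\end{enumerate}
\end{lemma}

\begin{proof}
Sending a module $M$ to its character $\chi_M$ gives a ring homomorphism $G_0(H)\to H^*$, and $\chi_M(\Lambda)=\dim M^H$. Let $R$ act on $H^*$ by left multiplication through this map. By Lemma~\ref{lem:hopf}(1), an element $x$ acts with trace $n\,\tau(x)$.

Since $R$ is commutative, it acts by triangular matrices in some basis of $H^*$. The diagonal entries are ring homomorphisms $\psi_1,\dots,\psi_n\colon R\to\kk$. Their values lie in the algebraic closure of $\QQ$ in $\kk$, which we identify with $\overline\QQ\subset\CC$. This proves \eqref{eq:trace}. Uniqueness follows from the linear independence of distinct homomorphisms.

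(1) The function $\tau$ is integer valued. So a Galois conjugate of the list also satisfies \eqref{eq:trace}, and uniqueness applies.

(2) Put $\lambda_i=\psi_i([V])/\dim V$. By Lemma~\ref{lem:PF}(3), either $\lambda_i=1$ or $|\lambda_i|<1$. By the same lemma and \eqref{eq:trace},
\[
\sum_{i=1}^n\lambda_i^m=\frac{n\,\tau([V]^m)}{(\dim V)^m}\longrightarrow1 .
\]
Hence $\lambda_i=1$ for exactly one index $i$.
\end{proof}

For each $i$, let $z^{(i)}\in(\CC^\times)^\ell$ list, in any order, the roots of unity attached to $\psi_i$ by Lemma~\ref{lem:roots}. Choose $N$ so that all of them lie in the group $C_N$ of $N$-th roots of unity. The symmetric group $\mathfrak S_\ell$ acts on $C_N^\ell$ by permuting coordinates.

\begin{definition}\label{def:measure}
The \emph{spectral measure} of $(A,H)$ is the probability measure on $C_N^\ell\subset(\CC^\times)^\ell$ given by
\[
\nu(z)=\frac{1}{n\,\ell!}\,\big|\{(i,w): 1\leq i\leq n,\ w\in\mathfrak S_\ell,\ w\,z^{(i)}=z\}\big| .
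\]
\end{definition}

The ring of symmetric polynomials over $\ZZ$ is freely generated by the elementary symmetric polynomials $e_1,\dots,e_\ell$. So there is a ring homomorphism
\[
\theta\colon\ZZ[z_1,\dots,z_\ell]^{\mathfrak S_\ell}\longrightarrow R,\qquad e_j\longmapsto(-1)^jP_j .
\]
By the definition of $P(t)$, it sends the complete symmetric polynomial of degree $m$ to $[A_m]$. Moreover $\psi_i(\theta(f))=f(z^{(i)})$. Thus \eqref{eq:trace} becomes
\begin{equation}\label{eq:integral}\tag{E2.5.1}
\tau(\theta(f))=\sum_z\nu(z)f(z)\qquad\text{for every symmetric }f\in\ZZ[z_1,\dots,z_\ell].
\end{equation}

\begin{proposition}\label{prop:nu}
The spectral measure has the following properties.
\begin{enumerate}
\item $\ell!\sum_z\nu(z)\gamma(z)$ is an integer for every character $\gamma$ of $C_N^\ell$.
\item $\nu(z^a)=\nu(z)$ for every integer $a$ prime to $N$.
\item There is a point $z_0$ with $0<\nu(z_0)\leq1/n$.
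\item $|\supp\nu|\leq\ell!\,|\Irr H|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The character $\gamma$ is the restriction of a monomial in $z_1,\dots,z_\ell$. Put $f(z)=\sum_{w\in\mathfrak S_\ell}\gamma(wz)$. Since $\nu$ is invariant under $\mathfrak S_\ell$, the number in question is $\sum_z\nu(z)f(z)$. By \eqref{eq:integral}, it equals the integer $\tau(\theta(f))$.

(2) Choose a Galois automorphism that raises the elements of $C_N$ to the $a$-th power, and apply Lemma~\ref{lem:trace}(1).

(3) Take $z_0=z^{(i)}$, where $\psi_i$ occurs only once in the list. By Lemma~\ref{lem:roots}, no other $z^{(i')}$ is a permutation of $z_0$. So at most $\ell!$ pairs contribute to $\nu(z_0)$.

(4) There are at most $|\Irr H|$ distinct homomorphisms $\psi_i$, and each contributes at most $\ell!$ points.
\end{proof}

\begin{example}\label{ex:ADE}
Let $\Gamma\subset SL_2(\kk)$ be the binary polyhedral group of type $(p,q,r)$, where $(p,q,r)$ is $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Let it act on $\kk[x,y]$. Write $u_s$ for the uniform measure on $\{(\zeta,\zeta^{-1}):\zeta^s=1\}$. Counting elements by the maximal cyclic subgroups that contain them gives
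\[
\nu=\tfrac12\,(u_{2p}+u_{2q}+u_{2r}-u_2);
\]
compare \cite{BB}. The mass at the identity is
\[
\tfrac14\big(\tfrac1p+\tfrac1q+\tfrac1r-1\big)=1/|\Gamma| .
\]
For type $(2,3,5)$ this is $1/120$, although no subgroup in the formula has order greater than $10$. Proposition~\ref{prop:atoms} below limits cancellation of this kind.
\end{example}

\section{Measures on finite abelian groups}\label{sec3}

In this section $G$ is a finite abelian group of exponent $N$, written multiplicatively, and $\widehat G$ is its character group. For $g\colon G\to\RR$ put
\[
\widehat g(\gamma)=\sum_{z\in G}g(z)\gamma(z)\qquad(\gamma\in\widehat G).
\]
For a subgroup $S\subseteq G$, we regard $u_S$ as the function $\mathbf 1_S/|S|$ on $G$. Its transform is the indicator function of the annihilator $S^\perp$. Every subgroup of $\widehat G$ is such an annihilator.

We use the quantitative idempotent theorem, applied to the group $\widehat G$.

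\begin{theorem}[Green--Sanders {\cite[Theorem~1.3]{GS}}]\label{thm:GS}
For each $M$ there is a positive integer $L_0=L_0(M)$, independent of $G$, with the following property. If $\sum_z|g(z)|\leq M$ and $\widehat g$ is integer valued, then $\widehat g$ is a sum of at most $L_0$ functions $\pm\mathbf 1_{\gamma\Gamma}$, where $\gamma\in\widehat G$ and $\Gamma$ is a subgroup of $\widehat G$. \qed
\end{theorem}

We also use the following form of the pigeonhole principle.

\begin{lemma}\label{lem:gap}
Let $s\geq1$, and let $F$ be a function from the positive integers to themselves with $F(T)\geq T$. There is a constant $T_{\max}$, depending only on $s$ and $F$, with the following property. For any set of at most $s$ positive integers, there is a positive integer $T\leq T_{\max}$ such that no member of the set lies in $(T,F(T)]$.
\end{lemma}

\begin{proof}
Put $T_0=1$ and $T_{i+1}=F(T_i)$. The $s+1$ intervals $(T_i,T_{i+1}]$, $0\leq i\leq s$, are disjoint, so one of them misses the set. Take $T_{\max}=T_s$.
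\end{proof}

\subsection{From cosets to subgroups}

Galois invariance lets us replace the cosets in Theorem~\ref{thm:GS} by subgroups, at the cost of a bounded denominator. The averaging step is the one familiar from Artin's induction theorem. The point here is that the denominator does not depend on $G$.

\begin{proposition}\label{prop:subgroups}
For each $M$ there is a constant $B_0(M)$, independent of $G$, with the following property. Suppose that $g\colon G\to\RR$ satisfies
\begin{enumerate}
\item[(i)] $\sum_z|g(z)|\leq M$;
\item[(ii)] $\widehat g$ is integer valued;
\item[(iii)] $g(z^a)=g(z)$ for all $z\in G$ and all $a$ prime to $N$.
\end{enumerate}
Then, for some positive integer $D_0\leq B_0(M)$, the function $D_0\,g$ is a sum of at most $B_0(M)$ functions $\pm u_S$, with $S$ a subgroup of $G$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:GS},
\[
\widehat g=\sum_{j=1}^{s}\varepsilon_j\mathbf 1_{\gamma_j\Gamma_j},\qquad s\leq L_0,\quad\varepsilon_j=\pm1 .
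\]
Let $r_j$ be the order of $\gamma_j\Gamma_j$ in $\widehat G/\Gamma_j$. Let $E_j$ be the union of the cosets $\gamma_j^a\Gamma_j$ with $a$ prime to $r_j$.

By (iii), $\widehat g(\gamma^a)=\widehat g(\gamma)$ for $a\in(\ZZ/N)^\times$. Average over these $a$. Since $(\ZZ/N)^\times\to(\ZZ/r_j)^\times$ is surjective, we obtain
\begin{equation}\label{eq:average}\tag{E3.3.1}
\widehat g=\sum_{j=1}^{s}\frac{\varepsilon_j}{\phi(r_j)}\,\mathbf 1_{E_j},
\end{equation}
where $\phi$ is Euler's function.

Since $\phi(r)\to\infty$, we may choose $F(T)\geq T$ so that $\phi(r)>L_0\,T!$ whenever $r>F(T)$. By Lemma~\ref{lem:gap}, there is a $T$, bounded in terms of $M$, such that each $r_j$ satisfies $r_j\leq T$ or $r_j>F(T)$. Let $f$ be the sum of the terms of \eqref{eq:average} with $r_j\leq T$.

The function $T!\,f$ is integer valued, because $\phi(r_j)$ divides $T!$ when $r_j\leq T$. By (ii), $T!\,(\widehat g-f)$ is integer valued as well. But it is a sum of at most $L_0$ functions, each of modulus less than $1/L_0$. Hence $\widehat g=f$.

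For $e\mid r_j$, let $\Gamma_{j,e}$ be the subgroup generated by $\Gamma_j$ and $\gamma_j^{r_j/e}$. M\"obius inversion in the cyclic group generated by $\gamma_j\Gamma_j$ gives
\[
\mathbf 1_{E_j}=\sum_{e\mid r_j}\Mob(r_j/e)\,\mathbf 1_{\Gamma_{j,e}} .
\]
Thus $T!\,\widehat g=T!\,f$ is a sum of at most $L_0\,T\,T!$ signed indicator functions of subgroups of $\widehat G$. Take $D_0=T!$ and apply Fourier inversion.
\end{proof}

\subsection{Small atoms and large supports}

A signed sum of a few measures $u_S$ can take a nonzero value far smaller than the reciprocal of the size of its support. For instance, if $|S|=m$ and $|S'|=m+1$, then $u_S-u_{S'}$ takes the value $1/(m^2+m)$ at the identity. We show that this cannot happen when the sum is nonnegative.

\begin{proposition}\label{prop:atoms}
For each $L\geq1$ there is a constant $c_0(L)>0$, independent of $G$, with the following property. Let $S_1,\dots,S_L$ be subgroups of $G$, let $\varepsilon_j=\pm1$, and suppose that
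\[
g=\sum_{j=1}^L\varepsilon_j\,u_{S_j}
\]
is nonnegative. If $g(z_0)>0$, then $g(z_0)\,|\supp g|\geq c_0(L)$.
\end{proposition}

\begin{proof}
Put $n_{ij}=[S_i:S_i\cap S_j]$. Apply Lemma~\ref{lem:gap} to these $L^2$ numbers, with
\[
F(T)=3L\,T^{2L}\,(T^L)!\,.
\]
We obtain a $T$, bounded in terms of $L$, such that each $n_{ij}$ is either at most $T$ or greater than $F:=F(T)$. Put $Q=(T^L)!$.

\smallskip
\emph{Step 1: grouping the terms.} Write $i\preceq j$ if $n_{ij}\leq T$. If $i\preceq j\preceq k$, then
\[
n_{ik}\leq[S_i:S_i\cap S_j\cap S_k]\leq n_{ij}\,n_{jk}\leq T^2\leq F,
\]
and so $n_{ik}\leq T$. Thus $\preceq$ is a preorder. For each class $\alpha$ of the associated equivalence relation, put
\[
U_\alpha=\bigcap_{j\in\alpha}S_j,\qquad g_\alpha=\sum_{j\in\alpha}\varepsilon_j\,u_{S_j}.
\]
Then $g=\sum_\alpha g_\alpha$, and $g_\alpha$ is constant on the cosets of $U_\alpha$. For $j\in\alpha$, the index $[S_j:U_\alpha]$ is at most $T^L$, so it divides $Q$. Hence
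\begin{equation}\label{eq:quantized}\tag{E3.4.1}
g_\alpha(z)\in\frac{1}{Q\,|U_\alpha|}\,\ZZ\qquad\text{for all }z\in G.
\end{equation}

\smallskip
\emph{Step 2: if $g_\alpha(z)\neq0$, then on at least half of the coset $zU_\alpha$, the function $g$ is nonzero and has the sign of $g_\alpha(z)$.} Fix $i\in\alpha$. Each index $j\notin\alpha$ is of one of two kinds.
\begin{enumerate}
\item[(a)] $n_{ij}>F$. In this case
\[
|S_j\cap zU_\alpha|\leq|S_j\cap U_\alpha|\leq|S_j\cap S_i|<\frac{|S_i|}{F}\leq\frac{T^L}{F}\,|U_\alpha| .
\]
\item[(b)] $n_{ij}\leq T$ and $n_{ji}>F$. In this case
\[
|S_j|>F\,|S_i\cap S_j|\geq\frac FT\,|S_i|\geq\frac FT\,|U_\alpha| .
\]
\end{enumerate}
Since $LT^L/F<1/2$, at least half of the points $y\in zU_\alpha$ lie in no subgroup of kind (a). At such a point only the subgroups of kind (b) contribute to $g-g_\alpha$. Therefore
\[
|g(y)-g_\alpha(y)|\leq\frac{LT}{F\,|U_\alpha|}<\frac{1}{Q\,|U_\alpha|}\leq|g_\alpha(y)|,
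\]
where the last inequality follows from \eqref{eq:quantized} and $g_\alpha(y)=g_\alpha(z)\neq0$. This proves Step~2.

\smallskip
\emph{Step 3: conclusion.} Since $g\geq0$, Step~2 shows that every $g_\alpha$ is nonnegative. Choose $\alpha$ with $g_\alpha(z_0)>0$. By \eqref{eq:quantized} and Step~2,
\[
g(z_0)\geq g_\alpha(z_0)\geq\frac1{Q\,|U_\alpha|},\qquad|\supp g|\geq\frac{|U_\alpha|}2 .
\]
So $g(z_0)\,|\supp g|\geq1/(2Q)$, and $Q$ is bounded in terms of $L$.
\end{proof}

\section{Jordan's theorem for actions with commuting characters}\label{sec4}

Throughout this section, $(A,H)$ satisfies Hypothesis~\ref{hyp} and has commuting characters. Our main goal is the following.

\begin{theorem}\label{thm:jordan}
The dimensions of the simple $H$-modules are bounded by a constant $J(\ell)$.
\end{theorem}

We first describe the spectral measure. We then use it to show that $H$ has many simple modules, and finally pass from this count to a bound on every simple module.

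\subsection{The spectral measure}

\begin{theorem}\label{thm:measure}
There are positive integers $D$ and $L$, both bounded by a constant $B(\ell)$, together with signs $\varepsilon_j$ and finite subgroups $S_j\subset(\CC^\times)^\ell$, such that
\[
D\,\nu=\sum_{j=1}^L\varepsilon_j\,u_{S_j}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nu}(1,2), the function $g=\ell!\,\nu$ on $C_N^\ell$ satisfies the hypotheses of Proposition~\ref{prop:subgroups} with $M=\ell!$. Take $D=\ell!\,D_0$ and $B(\ell)=\ell!\,B_0(\ell!)$.
\end{proof}

\subsection{The number of simple modules}

\begin{proposition}\label{prop:many}
There is a constant $c=c(\ell)$, with $0<c\leq1$, such that
\[
|\Irr H|\ \geq\ \frac{|\supp\nu|}{\ell!}\ \geq\ c\,\dim H .
\]
\end{proposition}

\begin{proof}
The first inequality is Proposition~\ref{prop:nu}(4). For the second, apply Proposition~\ref{prop:atoms} to the function $D\nu$ of Theorem~\ref{thm:measure} and the point $z_0$ of Proposition~\ref{prop:nu}(3). This gives
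\[
c_0(L)\leq D\,\nu(z_0)\,|\supp\nu|\leq\frac Dn\,|\supp\nu| .
\]
Both $D$ and $L$ are at most $B(\ell)$, so the assertion follows.
\end{proof}

\subsection{The dimensions of the simple modules}

Proposition~\ref{prop:many} bounds the dimension of an average simple module. By itself such a bound allows large simple modules, as the extraspecial $2$-groups show. We exclude these using the connectedness of the McKay quiver.

\begin{lemma}\label{lem:window}
Let $c$ be as in Proposition~\ref{prop:many}, and put $b=\sqrt{2/c}$. For every simple $H$-module $X$,
\[
\sum_{\substack{Z\in\Irr H\\ b^{-1}\dim X\,\leq\,\dim Z\,\leq\, b\dim X}}(\dim Z)^2\ \geq\ \frac{cn}{2}.
\]
\end{lemma}

\begin{proof}
The squares of the dimensions of the simple modules add up to $n$. So at most $n/b^2=cn/2$ simple modules have dimension greater than $b$. By Proposition~\ref{prop:many}, at least $cn/2$ have dimension at most $b$. Let $W$ be the direct sum of the latter. Then $W$ is a summand of the regular module, and $\dim W\geq cn/2$.

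Let $Z$ be a simple summand of $W\otimes X$. Then $Z$ occurs in $W'\otimes X$ for a simple module $W'$ of dimension at most $b$. By adjunction, $X$ occurs in $W'^*\otimes Z$. Hence
\[
b^{-1}\dim X\leq\dim Z\leq b\dim X .
\]
Moreover, $W\otimes X$ is a summand of $H\otimes X$, which is free of rank $\dim X$. So $Z$ occurs in $W\otimes X$ at most $\dim X\cdot\dim Z$ times. It follows that $\dim W\cdot\dim X$ is at most $\dim X$ times the sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Let $\Delta$ be the largest dimension of a simple module. Put $v=4^\ell$, so that $\dim Y\leq v$ by \eqref{eq:V}.

By Lemma~\ref{lem:PF}(2), there is a path in the McKay quiver from $\kk$ to a module of dimension $\Delta$. Along each arrow the dimension is multiplied by at most $v$. Given a real number $y$ with $1\leq y\leq\Delta$, take the first vertex of the path whose dimension is at least $y$. Its dimension lies in $[y,vy]$. By Lemma~\ref{lem:window}, the simple modules with dimension in
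\[
I_y=[\,b^{-1}y,\ bvy\,]
\]
contribute at least $cn/2$ to the sum $\sum_{Z\in\Irr H}(\dim Z)^2=n$.

Put $w=2vb^2$. The intervals $I_{w^j}$, $j\geq0$, are pairwise disjoint. Hence at most $2/c$ integers $j\geq0$ satisfy $w^j\leq\Delta$. Therefore
\[
\Delta<w^{2/c}=\big(4^{\ell+1}/c\big)^{2/c},
\]
and the right-hand side depends only on $\ell$.
\end{proof}

\subsection{Growth of the McKay quiver}

\begin{theorem}\label{thm:growth}
At most $(\ell!)^2(\ell m+1)^\ell$ vertices of the McKay quiver can be reached from $\kk$ by a path of length at most $m$. From an arbitrary vertex, at most $J(\ell)^2(\ell!)^2(\ell m+1)^\ell$ vertices can be reached.
\end{theorem}

\begin{proof}
Let $f$ be a monomial symmetric polynomial in $z_1,\dots,z_\ell$, and put $x=\theta(f)$. Since $f$ is a sum of at most $\ell!$ monomials, Lemma~\ref{lem:roots} gives $|\psi(x)|\leq\ell!$ for every ring homomorphism $\psi\colon R\to\CC$. By Lemma~\ref{lem:P}(3), the map $y\mapsto\psi(y^*)$ is also such a homomorphism. So \eqref{eq:trace} gives $\tau(xx^*)\leq(\ell!)^2$. By \eqref{eq:norm}, $x$ involves at most $(\ell!)^2$ simple modules.

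A vertex reached from $\kk$ in at most $m$ steps is a summand of $(A_0\oplus\dots\oplus A_\ell)^{\otimes m}$. The class of this module is the image under $\theta$ of a symmetric polynomial of degree at most $\ell m$. That polynomial is a linear combination of at most $(\ell m+1)^\ell$ monomial symmetric polynomials. This proves the first assertion.

A vertex reached from $X$ in at most $m$ steps is a summand of $Z\otimes X$, where $Z$ is reached from $\kk$ in at most $m$ steps. By Theorem~\ref{thm:jordan}, each $Z\otimes X$ has at most $J(\ell)^2$ simple summands.
\end{proof}

We also obtain an analogue of Schur's theorem on finite linear groups with traces in a given number field.

\begin{corollary}\label{cor:schur}
Suppose that the eigenvalues of the matrices $N_{[A_1]},\dots,N_{[A_\ell]}$ lie in a number field of degree at most $e$. Then $\dim H$ is bounded in terms of $\ell$ and $e$. For given $\ell$ and $e$, only finitely many such Hopf algebras $H$ occur, up to isomorphism.
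\end{corollary}

\begin{proof}
The classes $[A_1],\dots,[A_\ell]$ generate $R$. So each root of unity in Lemma~\ref{lem:roots} has degree at most $\ell e$ over $\QQ$. There are finitely many such roots of unity, so $|\supp\nu|$ is bounded in terms of $\ell$ and $e$. Proposition~\ref{prop:many} then bounds $\dim H$. By \cite{LR1,St}, there are finitely many semisimple Hopf algebras of each dimension.
\end{proof}

\section{Fixed subrings}\label{sec5}

Let $E=\CC[x_1,\dots,x_\ell]$, with each $x_i$ of degree one. A point $z\in(\CC^\times)^\ell$ acts on $E$ by $x_i\mapsto z_ix_i$. Theorem~\ref{thm:measure} reduces the enumeration of $H$-invariants to the enumeration of invariant monomials.

\begin{theorem}\label{thm:molien}
Let $(A,H)$ satisfy Hypothesis~\ref{hyp} and have commuting characters. Let $D$, $\varepsilon_j$ and $S_j$ be as in Theorem~\ref{thm:measure}. Then, for all $r\geq1$ and all $m_1,\dots,m_r\geq0$,
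\[
\dim\,(A_{m_1}\otimes\dots\otimes A_{m_r})^H=\frac1D\sum_{j=1}^L\varepsilon_j\,\dim_\CC\,(E_{m_1}\otimes\dots\otimes E_{m_r})^{S_j}.
\]
In particular,
\[
h_{A^H}(t)=\frac1D\sum_{j=1}^L\varepsilon_j\,h_{E^{S_j}}(t).
\]
\end{theorem}

\begin{proof}
Let $f$ be the product of the complete symmetric polynomials of degrees $m_1,\dots,m_r$. Then $\theta(f)=[A_{m_1}\otimes\dots\otimes A_{m_r}]$, and $f(z)$ is the trace of $z$ on $E_{m_1}\otimes\dots\otimes E_{m_r}$. By \eqref{eq:integral} and Theorem~\ref{thm:measure},
\[
\tau(\theta(f))=\frac1D\sum_{j=1}^L\frac{\varepsilon_j}{|S_j|}\sum_{z\in S_j}f(z).
\]
The average of $f$ over $S_j$ is the dimension of the space of $S_j$-invariants. The last assertion is the case $r=1$.
\end{proof}

Finally, we return to the setting of \cite{CKWZ2}.

\begin{corollary}\label{cor:summands}
Let $(A,H)$ satisfy Hypothesis~\ref{hyp} and have commuting characters. Suppose also that $A$ is noetherian and that the homological determinant is trivial. Then, as a graded right $A^H$-module,
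\[
A\cong M_1^{\oplus a_1}\oplus\dots\oplus M_s^{\oplus a_s},
\]
where the $M_i$ are pairwise nonisomorphic indecomposable graded modules, and
\[
1\leq a_i\leq J(\ell),\qquad c(\ell)\dim H\leq s\leq\dim H .
\]
\end{corollary}

\begin{proof}
By \cite[Theorem~1.1]{Sc}, the natural map $A\#H\to\End(A_{A^H})$ is an isomorphism of graded algebras. So the ring of degree-preserving endomorphisms of $A_{A^H}$ is $H\cong\prod_{X\in\Irr H}\End_\kk(X)$. Therefore, in the decomposition
\[
A\cong\bigoplus_{X\in\Irr H}X\otimes\Hom_H(X,A),
\]
the graded modules $\Hom_H(X,A)$ are nonzero, indecomposable and pairwise nonisomorphic. Now apply Theorem~\ref{thm:jordan} and Proposition~\ref{prop:many}.
\end{proof}

\begin{remark}
For the Kleinian singularities, the integers $a_i$ are the marks of the Euclidean diagram. Corollary~\ref{cor:summands} is the higher dimensional form of the fact that these marks never exceed $6$.
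\end{remark}

\end{document}
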